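\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb}

\newtheorem{df}{Definition}[section]
\newtheorem{prop}[df]{Proposition}
\newtheorem{thm}[df]{Theorem}
\newtheorem{lem}[df]{Lemma}
\newcommand{\prf}{\noindent\textit{Proof}}
\newcommand{\cqfd}{\hfill$\square$\medskip}
\newcommand{\head}[1]{\medskip\noindent\textit{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\riem}{\operatorname{Rm}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\gh}{\mathrm{GH}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
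\newcommand{\dbar}{\overline{\partial}}

\title{\large SHARP ASYMPTOTICS OF DIHEDRAL GRAVITATIONAL INSTANTONS, UNIFORMLY FROM ALE TO ALF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the asymptotics of the ALF gravitational instantons of type $D_n$, $n\geq4$, up to and including the first exponentially small term. The estimates are uniform in the periods and in the mass parameter $m$, down to $m=0$, where they sharpen the known expansion of the dihedral ALE instantons. We also show that the ALF structures extend real-analytically to the ALE one at $m=0$.
\end{abstract}

\section*{Introduction}

In this article a \textit{gravitational instanton} is a complete non-compact hyperkähler 4-manifold with faster than quadratic curvature decay. We describe it by its triple $\omega=(\omega_1,\omega_2,\omega_3)$ of Kähler forms. The instantons of euclidean volume growth, called ALE, were constructed and classified by Kronheimer \cite{kro1,kro2}. Those of cubic growth, called ALF, are asymptotic to circle fibrations over $\R^3$ or over $\R^3/\pm$. In the first case the Gibbons-Hawking ansatz gives them exactly \cite{min}. In the second, \textit{dihedral}, case the ansatz is only an approximation, and we determine its error.

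Fix $k\geq2$, put $n=k+2$, and let $(X,\omega^X)$ be an ALE instanton modelled on $\R^4/\mathcal{D}_k$, where $\mathcal{D}_k$ is binary dihedral of order $4k$. For each $m>0$, Auvray \cite{auv} constructed an ALF structure on $X$ with the Kähler classes and the volume form of $\omega^X$. It approaches the Taub-NUT metric of parameter $m$ at the rate $O(R^{-2+\epsilon})$, and he conjectured that it tends to $\omega^X$ as $m\to0$. He also computed $\omega^X$ up to $O(r^{-8})$, with $r$ the euclidean radius. Chen and Chen \cite{cc} later obtained the rate $O(R^{-3})$ for all ALF instantons, and classified them.

\head{Results.}
The periods of $\omega^X$ on the classes of self-intersection $-2$ are the vectors $2\pi(\pm p_i\pm p_j)$, $i\neq j$, for some $p_0,\dots,p_{k+1}\in\R^3$ such that
\begin{equation}\label{eq_gen}
p_i\neq\pm p_j\qquad\text{for }i\neq j.
\end{equation}
We write $|p|=\max|p_j|$, $\mu=8k^2m$, and $R=|x|$ for $x\in\R^3$.

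\begin{df}[The model]\label{df_model}
For $m\geq0$ and a large constant $C_*$, set
\[
V=\mu-\frac2{|x|}+\frac12\sum_{j=0}^{k+1}\Big(\frac1{|x-p_j|}+\frac1{|x+p_j|}\Big)\qquad\text{on }\{R>C_*|p|\}.
\]
Let $\hat Y_m$ be the circle bundle over this region with a connection form $\vartheta$ of period $2\pi$ such that $d\vartheta=*dV$. For $(a,b,c)$ cyclic, put
\[
\omega^{\gh}_a=dx_a\wedge\vartheta+V\,dx_b\wedge dx_c,\qquad g^{\gh}=V|dx|^2+V^{-1}\vartheta^2 .
\]
We call $Y_m$ the quotient of $\hat Y_m$ by the involution $\iota$ of section \ref{sec_model}, which covers $x\mapsto-x$.
\end{df}

For $p=0$ this is the quotient by $\mathcal{D}_k$ of the Taub-NUT metric of \cite{auv}. The error will be measured by
\[
\Lambda=1+\mu R,\qquad E_1=e^{-\mu R}\prod_{j=0}^{k+1}\frac{|p_j|}{R},\qquad E_2=e^{-2\mu R}\Big(\frac{|p|}R\Big)^{2n-2}.
\]

\begin{thm}\label{thm_main}
There is a family $(\omega^m)_{m\in[0,\infty)}$ of complete hyperkähler structures on $X$, with metrics $g_m$, such that:
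\begin{enumerate}
\item for each $m\geq0$, a diffeomorphism $\Phi_m$ from the complement of a compact subset of $X$ onto $Y_m$ satisfies, on $\hat Y_m$ and for all $l\geq0$,
\begin{align}
\big|\nabla^l({\Phi_m}_*\omega^m-\omega^{\gh})\big|&\leq C_l\,V^{l/2}\Lambda\,(E_1+E_2),\label{eq_est1}\\
\big|\nabla^l({\Phi_m}_*\omega^m-\omega^{\gh}-\varpi)\big|&\leq C_l\,V^{l/2}\Lambda^2E_2.\label{eq_est2}
\end{align}
Here $\varpi$ is the explicit triple \eqref{eq_varpi}, and norms and derivatives are those of $g^{\gh}$. The constants $C_*$ and $C_l$ are independent of $m$ and of $p$;
\item the family is real-analytic on $X\times[0,\infty)$, and $\omega^0=\omega^X$;
\item $\omega_2^m$ and $\omega_3^m$, hence also the first complex structure and the volume form, are independent of $m$. Moreover $\partial_m\omega_1^m=4k^2\,i\partial\dbar f_m$, where $f_m$ is the $g_m$-harmonic function equal to $x_2^2+x_3^2-2x_1^2+o(1)$ at infinity.
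\end{enumerate}
\end{thm}

For $m=0$ one has $R\sim r^2/4k$. Thus $\omega^{\gh}$ gives the ALE structure up to $O(r^{-2k-4})$, and $\omega^{\gh}+\varpi$ gives it up to $O(r^{-4k-4})$. For $m>0$ we obtain:

\begin{thm}\label{thm_sharp}
Let $m>0$.
\begin{enumerate}
\item $(X,\omega^m)$ is tri-holomorphically isometric to Auvray's instanton of parameter $m$. Every ALF instanton of type $D_n$, $n\geq4$, is one of the $(X,\omega^m)$.
\item At a point of $\hat Y_m$, rotate the axes so that $x=(R,0,0)$. With $\theta$ the fibre coordinate of \eqref{eq_rho0size},
\begin{equation}\label{eq_lead}
\begin{aligned}
{\Phi_m}_*g_m-g^{\gh}={}&8\mu^2Re^{-\mu R}\,\re\Big[e^{-i\theta}\prod_{j=0}^{k+1}\frac{p_{j,2}+ip_{j,3}}{2R}\;(dx_2-idx_3)^2\Big]\\
&+O(R^{-n}e^{-\mu R}),
\end{aligned}
\end{equation}
and all derivatives of the remainder obey the same bound.
\item If no $p_j$ vanishes, the rate $\cE=R^{1-n}e^{-\mu R}$ is optimal. More precisely, let $\xi$ generate the circle action of $\hat Y_m$. No vector field $\xi'$ with $\xi'-\xi\to0$ in $C^3$ at infinity satisfies $\mathcal{L}_{\xi'}({\Phi_m}_*g_m)=o(\cE)$ in $C^2$.
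\end{enumerate}
\end{thm}

By Point 3, no circle-invariant model does better than $g^{\gh}$, even after a change of chart asymptotic to the identity.

\head{Organization of the article.}
Part 1 realises the metrics as hyperkähler quotients and gives them explicit Darboux coordinates. In Part 2 we determine these coordinates near infinity by solving a Riemann-Hilbert problem. Theorem \ref{thm_main} is proved in section \ref{sec_concl}, and Theorem \ref{thm_sharp} in section \ref{sec_sharp}.

\head{Comments.}
The model is due to Sen \cite{sen}, who argued on physical grounds that it is correct up to exponentially small terms. This qualitative statement is recorded, with a reference to Sen, in a remark of \cite[\S4]{cc}. Physicists study the corrections as instanton effects \cite{dtv,crw}. Exact descriptions of the metrics, subject to a transcendental constraint, are given in \cite{ck,ch,ion}. Schroers and Singer \cite{ss} build instantons from Sen's model by gluing, when the points $\pm p_j$ are far apart. What we add is a proof, for all parameters, with the exact rate, the leading term, and constants uniform down to $m=0$. As a check, putting $n=0$ formally in \eqref{eq_lead} gives back the first exponential correction of the Atiyah-Hitchin metric \cite{gm}.

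Several of our tools are borrowed. Inserting Nahm's equations into Kronheimer's quotient is an idea of Dancer \cite{dan}, developed in Cherkis' bow varieties \cite{che}. Hattori \cite{hat} proved, for a fixed length of the interval, that such an insertion preserves the holomorphic symplectic structure and the Kähler class; Point 3 of Theorem \ref{thm_main} is a refinement of this. The relations \eqref{eq_W12} and \eqref{eq_real} are those of the twistor space of \cite{ck,ch}. Comparing twistor lines with those of a Gibbons-Hawking type model follows Bielawski's work on monopoles \cite{bie} and the approach of Gaiotto, Moore and Neitzke \cite{gmn}.

Since $\omega^m$ is identified with Auvray's structure up to isometry, his conjecture is obtained after pulling back by diffeomorphisms. The appearance of an ALE limit is already visible in the gluing construction of Biquard and Minerbe \cite{bm}. We do not treat the ALF types $D_n$ with $n\leq3$, nor the exceptional ALE types.

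\section{Construction of the hyperkähler metrics}

\subsection{Strategy of construction}

\noindent\textit{Outline.} We proceed in four steps.
\begin{enumerate}
\item We deform Kronheimer's quotient by a Nahm flow of length $\ell=\mu/2$.
\item To each point of the quotient we attach two functions $z$ and $\rho$ of the twistor parameter, which determine the Kähler forms.
\item If $(z,\rho)$ is close to the corresponding data of the model, it is the fixed point of an explicit contraction. This gives the estimates.
\item A continuity argument starting from $\ell=0$ shows that such points fill the end.
\end{enumerate}

\noindent\textit{Conventions.}
For a triple $x$ of real numbers, real forms or hermitian matrices, we put $x_\pm=x_2\pm ix_3$ and
\[
x(\la)=x_++2\la x_1-\la^2x_- .
\]
A prime denotes $\partial_\la$, and $f^*(\la)=f(-1/\bar\la)^\dagger$. The $x(\la)$ are exactly the entire functions such that $x^*=-x/\la^2$. On a hyperkähler manifold, $\omega(\la)$ is the holomorphic symplectic form of one of the Kähler structures, namely the first one if $\la=0$.

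A rotation of $\R^3$ will be called a \textit{change of frame}. It acts by a unitary Möbius map $\la\mapsto\tilde\la$, with $\tilde x(\tilde\la)=Jx(\la)$ and $J=d\tilde\la/d\la$.

\subsection{A hyperkähler quotient}

Let $N_0,\dots,N_k$ be copies of $\C^2$. Given linear maps $B_j:N_{j-1}\to N_j$ and $C_j:N_j\to N_{j-1}$ for $1\leq j\leq k$, set
\[
B_j(\la)=B_j-\la C_j^\dagger,\qquad C_j(\la)=C_j+\la B_j^\dagger .
\]
Then $B_j^*=C_j(\la)/\la$ and $C_j^*=-B_j(\la)/\la$. For $\ell=\mu/2\geq0$, we call $(B,C)$ a \textit{solution} if the following three conditions hold.
\begin{itemize}
\item There are triples $T^0,\dots,T^k$ of trace-free hermitian matrices such that
\[
C_j(\la)B_j(\la)=p_j(\la)+T^{j-1}(\la),\qquad B_j(\la)C_j(\la)=p_j(\la)+T^j(\la).
\]
\item The solution of Nahm's equations $\partial_sT_a=-i[T_b,T_c]$ with $T|_{s=0}=T^0$ exists on $[-\ell,0]$. These equations also read $\partial_sT(\la)=[A(\la),T(\la)]$, with $A=\frac12T'$.
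\item The upper left entries of $T^L:=T|_{s=-\ell}$ and $T^R:=T^k$ are $-p_0$ and $p_{k+1}$ respectively.
\end{itemize}
The group $G=\big(U(1)^2\times U(2)^{k-1}\times U(1)^2\big)/U(1)$ acts on solutions. We call $M_\ell$ the quotient, and set $\cM=\bigsqcup_{\ell\geq0}M_\ell$.

For $\ell=0$, split $N_0$ and $N_k$ into two lines each. The conditions become Kronheimer's equations for the affine $D_n$ quiver, at the levels $-p_1\pm p_0$, $p_j-p_{j+1}$, $p_k\pm p_{k+1}$. We use the following results of \cite{kro1,kro2}. Under \eqref{eq_gen}, $G$ acts freely and $M_0$ is the ALE instanton with periods $2\pi(\pm p_i\pm p_j)$, so that we may take $X=M_0$. For $p=0$, $M_0$ is the cone $\C^2/\mathcal{D}_k$.

\begin{prop}
Under \eqref{eq_gen}, $\cM$ is a real-analytic manifold with boundary $M_0$, and $\ell$ is a submersion. Each $M_\ell$ is a hyperkähler 4-manifold, with
\begin{equation}\label{eq_omega}
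\omega(\la)=i\sum_j\tr\,dB_j(\la)\wedge dC_j(\la)+i\int_{-\ell}^0\tr\big(dA(\la)\wedge dT(\la)\big)\,ds .
\end{equation}
\end{prop}

\prf. We first check that $G$ acts freely. Suppose that a non-scalar element fixes a solution. If it is not scalar on $N_0$, then $T^0$ is diagonal and the Nahm flow is constant. We then have a solution for $\ell=0$, which is absurd. If it is scalar on $N_0$, one of its eigenspaces is a non-zero direct summand with no component in $N_0$. This summand solves Kronheimer's equations for a smaller dimension vector. As in the proof of \cite[Prop.~2.8]{kro1}, an irreducible piece of it has a root as dimension vector. Taking traces, $p$ is orthogonal to this root, against \eqref{eq_gen}.

For $\ell>0$, consider the moduli space of solutions to Nahm's equations for $PU(2)$ on $[-\ell,0]$, with a connection term $T_0$, modulo gauge transformations trivial at the ends. It is hyperkähler for the forms $\int\tr(dT_a\wedge dT_0+dT_b\wedge dT_c)\,ds$. The group $PU(2)^2$ acts on it, with the boundary values of $T$ as moment maps up to sign \cite{kro3,ds}. Take its product with the flat space of all $(B,C)$. Reduce by the diagonal circle at $s=-\ell$, by $U(2)$ acting at $s=0$ and on $N_0$, and by the groups already acting on $N_1,\dots,N_k$.

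In the gauge $T_0=0$, this quotient is $M_\ell$ with the forms \eqref{eq_omega}. Since the action is free, the defining equations have surjective differential in $(B,C)$ for each $\ell\geq0$. They are analytic in $(B,C,\ell)$, including across $\ell=0$. \cqfd

\subsection{Darboux coordinates}

From now on $B_j$, $C_j$, $T$ and $p_j$ stand for the corresponding polynomials in $\la$, unless they appear inside a norm. The quartic
\[
z(\la)=\tfrac12\tr T(\la)^2
\]
is the same for all $T^j$ and all $s$. Its coefficients are equivalent to the trace-free part $Z$ of the symmetric matrix $\big(\frac12\tr T_aT_b\big)$. The next estimate is proved in section \ref{sec_lem}.

\begin{lem}\label{lem_proper}
There is a constant $C=C(k)$ such that every solution, for any $\ell\geq0$ and any $p$, satisfies
\[
\max_j\big(|B_j|^2+|C_j|^2\big)+\max_s|T|\leq C\big(|Z|^{1/2}+|p|\big).
\]
\end{lem}

Let $U(\la)$ be the value at $s=0$ of the solution of $\partial_sU=AU$ equal to $1$ at $s=-\ell$. Put $\cB=B_k\cdots B_1U$ and $\cC=U^{-1}C_1\cdots C_k$. Then
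\[
T^R\cB=\cB T^L,\qquad \cC T^R=T^L\cC,\qquad \cB\cC=\prod_{j=1}^k(p_j+T^R).
\]
For $\eta^2=z(\la)$, we define the $G$-invariant quantities
\[
W=\big(\cB(\eta+T^L)\big)_{11}\big(\cC(\eta-T^R)\big)_{11},\qquad \rho=\frac Wz,
\]
and we set
\[
P=\prod_{j=0}^{k+1}p_j,\qquad Q(z)=\frac1{z^2}\prod_{j=0}^{k+1}(p_j^2-z).
\]

\begin{prop}\label{prop_darboux}
One has $W=P+\eta W_1+zW_2$, where $W_1$ and $W_2$ are entire in $\la$ and analytic on $\cM$. Wherever $z\notin\{0,p_0^2,\dots,p_{k+1}^2\}$, the following hold.
\begin{enumerate}
\item $\rho\neq0$, and
\begin{equation}\label{eq_W12}
2W_1=\eta\Big(\rho-\frac Q\rho\Big),\qquad 2W_2=\rho+\frac Q\rho-\frac{2P}z .
\end{equation}
Changing the sign of $\eta$ replaces $\rho$ by $Q/\rho$.
\item For a branch of $\eta$ such that $\eta^*=-\eta/\la^2$,
\begin{equation}\label{eq_real}
\rho\rho^*=(-\la^2)^{-k}e^{\mu\eta/\la}Q(\eta^2).
\end{equation}
\item A change of frame acts by
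\begin{equation}\label{eq_frame}
\tilde\eta=J\eta,\qquad\tilde\rho=J^ke^{\kappa\eta}\rho,\qquad\text{where }\kappa=\tfrac\mu2(\log J)'.
\end{equation}
\item The forms \eqref{eq_omega} extend to a triple $\omega$ of closed analytic real 2-forms on all of $\cM$, such that
\begin{equation}\label{eq_darboux}
\Omega(\la):=\omega(\la)-\tfrac i4\,dz'\wedge d\ell=i\,d\log\rho\wedge d\eta .
\end{equation}
\end{enumerate}
\end{prop}

\prf. The term of $W$ of degree $0$ in $\eta$ is $-(T^L\Pi T^L)_{11}$, where $\Pi=\cC\diag(1,0)\cB$. For a trace-free $2\times2$ matrix $T$ with $T^2=z$, one has $T\Pi T=\tr(T\Pi)T+z(\tr\Pi-\Pi)$. Moreover $\tr(T^L\Pi)=(T^R\cB\cC)_{11}$ is $p_1\cdots p_{k+1}$ modulo $z$. The term in question is therefore $P$ modulo $z$, which is the first assertion.

\smallskip
1. If $T$ has first row $(a,\beta)$ and $z\neq a^2$, then $\beta\neq0$. The eigenvectors of $T$ for $\pm\eta$ are the columns of
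\[
h=\begin{pmatrix}1&1\\(\eta-a)/\beta&(-\eta-a)/\beta\end{pmatrix}.
\]
Hence $\cB=h_R\diag(D_+,D_-)h_L^{-1}$ with $D_\pm\neq0$. The map $\cC$ multiplies the second eigenvector by $\prod_{j=1}^k(p_j-\eta)/D_-$. This gives
\begin{equation}\label{eq_WD}
W=\frac{D_+}{D_-}\prod_{j=0}^{k+1}(p_j-\eta).
\end{equation}
Thus $W(\eta)W(-\eta)=z^2Q$, and \eqref{eq_W12} follows.

\smallskip
2. From $A+A^*=T/\la$ we get $U^*U=e^{\ell T^L/\la}$. Therefore $\cB^*=\la^{-k}e^{\ell T^L/\la}\cC$ and $\cC^*=(-\la)^{-k}\cB e^{-\ell T^L/\la}$. Since $(\eta\pm T)T=\pm\eta(\eta\pm T)$, we find $W^*=(-1)^k\la^{-2n}e^{2\ell\eta/\la}W(-\eta)$. This is \eqref{eq_real}.

\smallskip
3. A change of frame multiplies $B_j$ and $C_j$ by $J^{1/2}$, and $T$ by $J$. It replaces $A$ by $A+\frac12(\log J)'T$, hence $U$ by $Ue^{\kappa T^L/2}$. Substitute in $W$.

\smallskip
4. On the space of solutions, with $\ell$ variable, consider
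\[
\Theta=\sum_j\tr(C_j\,dB_j)+\tr(T^LU^{-1}dU).
\]
This form is $G$-invariant and constant on each infinitesimal generator. So $d\Theta$ descends to $\cM$. Since $\tr(TA)=z'/2$, variation of constants gives
\[
\tr(T^LU^{-1}dU)=\int_{-\ell}^0\tr(T\,dA)\,ds+\tfrac12z'\,d\ell .
\]
Hence $\Theta=\Theta_0+\frac14z'd\ell+\frac14d(\ell z')$, where
\[
\Theta_0=\frac12\sum_j\tr(C_j\,dB_j-B_j\,dC_j)+\frac12\int_{-\ell}^0\tr(T\,dA-A\,dT)\,ds .
\]
Expanding in $\la$ shows that $-i\Theta_0$ is associated with a triple of real 1-forms. We put $\omega(\la)=-i\,d\Theta_0$. This extends \eqref{eq_omega}, and $\Omega(\la)=-i\,d\Theta$.

On the other hand, $\Theta=\sum_jp_j\,d\log\det B_j+\tr(T^L\cB^{-1}d\cB)$. For $h$ as above, $\tr(T\,dh\,h^{-1})=a\,d\log\beta$, which is closed when $a$ is constant. Thus $\Theta-\eta\,d\log(D_+/D_-)$ is closed, and \eqref{eq_WD} gives \eqref{eq_darboux}. \cqfd

By \eqref{eq_darboux} and continuity, $dz(\la)\wedge\omega(\la)=0$ on $M_\ell$. Each $z(\la)$ is thus holomorphic for a Kähler structure, and \textit{the entries of $Z$ are harmonic}. Note also that the law \eqref{eq_frame} preserves \eqref{eq_real} for any pair $(\eta,\rho)$ with $\eta^*=-\eta/\la^2$. This follows from $J^*=J\la^2/\tilde\la^2$.

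\subsection{Verification of Lemma \ref{lem_proper}}\label{sec_lem}

Let $\phi(T)=-i\tr(T_1[T_2,T_3])=\frac12\tr([T_1,T_+]T_-)$. Along the Nahm flow,
\[
\partial_s|T|^2=6\phi,\qquad\partial_s\phi=|\partial_sT|^2 .
\]
So $\phi(T^0)\geq\phi(T^L)$, and $|T|$ is maximal at an end of the interval. It is thus enough to bound $B$, $C$ and $T^L$.

If the bound fails, rescale and pass to a limit. We get data $(B,C,T^L)$, not all zero, which satisfy the algebraic equations with $p=0$ and $z=0$, as well as $\phi(T^0)\geq\phi(T^L)$. A matrix $T(\la)$ with first row $(0,\beta)$ has $z=-\la^2\beta\beta^*$. Hence $T^L=T^R=0$.

Let $j$ be such that $(B_j,C_j)\neq0$. We have $\det B_j\det C_j=0$ and $\det C_j=\la^2(\det B_j)^*$, so $\det B_j(\la)\equiv0$. A pencil of singular $2\times2$ matrices has a common image line or a common kernel.

In the first case, $B_j(0)=eb^\dagger$ and $C_j(0)=ce^\dagger$ with $|e|=1$. Then $T^j$ is a trace-free multiple of $ee^\dagger$, so $T^j=0$, $b\perp c$ and $|b|=|c|$. The triple $T=T^{j-1}$ has $T_+=cb^\dagger$ and $2T_1=bb^\dagger-cc^\dagger$. So $[T_1,T_+]=-|b|^2T_+$, and $\phi(T^{j-1})<0$. In the second case, the same computation gives $T^{j-1}=0$ and $\phi(T^j)>0$.

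Since $\phi(T^0)\geq0$, induction on $j$ shows that the first case never occurs, and that $T^0=\dots=T^{k-1}=0$. As $T^k=0$ too, the second case does not occur either. Hence $B=C=0$, a contradiction. \cqfd

\section{Asymptotics of the hyperkähler metrics}

Until section \ref{sec_concl}, constants depend only on $k$ and on the number of derivatives taken.

\subsection{The model in twistor form}\label{sec_model}

For $y\in\R^3\setminus\{0\}$ there is a polynomial $\sigma_y$ of degree at most $1$, unique up to a phase, such that $\la\sigma_y\sigma_y^*=y(\la)$. This is the Hopf fibration. The form $i\,d\log\sigma_y\wedge dy(\la)$ is the flat triple of $\C^2$, that is, the Gibbons-Hawking triple with potential $1/(2|y|)$.

We realise $\hat Y_m$ as the set of pairs $(x,\rho_0)$, where
\[
\rho_0(\la)=e^{\mu(x_1-\la x_-)}\,\sigma_x^{-4}\prod_{j=0}^{k+1}\sigma_{x-p_j}\sigma_{x+p_j}
\]
for some choice of phases. Adding the contributions of the factors gives
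\[
\omega^{\gh}(\la)=i\,d\log\rho_0\wedge dx(\la).
\]
The pair $(x(\la),\rho_0)$ satisfies \eqref{eq_real} and transforms by \eqref{eq_frame}. Since $y(\la)/\sigma_y$ is a choice of $\sigma_{-y}$, the formula $\iota(x,\rho_0)=\big(-x,Q(x(\la)^2)/\rho_0\big)$ defines an involution, which preserves $\omega^{\gh}$.

We work where $\delta:=|p|/R<\delta_0$, for a small $\delta_0$ fixed below, and we shall take $C_*=2/\delta_0$. In this region $RV$ is comparable to $\Lambda$. A frame is \textit{adapted} to $x$ if $x(\la)=2R\la$. In such a frame, with $\theta=\arg\rho_0(0)$,
\begin{equation}\label{eq_rho0size}
\rho_0=e^{\mu R+i\theta}(2R)^k\big(1+O(\delta)\big)\qquad\text{on }\{|\la|\leq4\}.
\end{equation}

\subsection{A Riemann-Hilbert problem}

\subsubsection{Exterior points}

For a Laurent series $f=\sum[f]_j\la^j$, let $[f]_<$ and $[f]_>$ be its parts of negative and positive degree. We use the Banach algebra norms
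\[
\|f\|=\sum2^{|j|}\big|[f]_j\big|,\qquad\|f\|_\circ=\sum2^{-j}\big|[f]_j\big|,
\]
attached to the annulus $\frac12\leq|\la|\leq2$ and to its inner circle. They satisfy $\|[f]_<\|\leq\|f\|_\circ\leq\|f\|=\|f^*\|$.

Fix $(x,\rho_0)$ and an adapted frame. For $\eps\in\C$ and a Laurent series $v$, put
\begin{equation}\label{eq_ansatz}
\eta=2R\la\,(1+\eps\la^{-2}+\bar\eps\la^2)^{1/2},\qquad z=\eta^2,\qquad\rho=\rho_0e^v .
\end{equation}
Let $F(\eta)=\mu\eta/\la+\log Q(\eta^2)$, and let $H=F(\eta)-F(2R\la)$ be the branch vanishing at $\eps=0$. For small $\eps$ and $\delta$, the map $\eps\mapsto H$ has Lipschitz constant at most $K\Lambda/4$, for some constant $K\geq1$. We give the pairs $(\eps,v)$ the norm
\[
K\Lambda|\eps|+\|v\|,
\]
and call $\mathbb{B}$ the open ball of radius $c$. The small constant $c$ is chosen after $K$, and $\delta_0$ after $c$.

\begin{df}
A point $q\in M_\ell$ is \emph{exterior}, with model point $(x,\rho_0)$, if in a frame adapted to $x$ its functions $z$ and $\rho$ are given by \eqref{eq_ansatz} for some $(\eps,v)\in\mathbb{B}$ with $\im[v]_0=0$.
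\end{df}

\begin{lem}\label{lem_Psi}
Being exterior is an open condition, also when $\ell$ and $p$ vary. The model points of an exterior point $q$ form one orbit $\Psi(q)$ of $\iota$, which depends smoothly on $q$.
\end{lem}

\prf. The eigenvalues of $Z$ are $\frac23R^2$, with eigenvector $x$, and $-\frac13R^2\pm2R^2|\eps|$. Thus $\pm x$ is determined by the simple top eigenvalue of $Z$ and its eigenline, and every nearby $Z$ has the same normal form. Given $x$, the condition $\im[v]_0=0$ fixes the phase of $\rho_0$.

Rotations about $x$ do not affect the definition. Passing to $\iota(x,\rho_0)$, to the branch $-\eta$ and to the frame $\tilde\la=-1/\la$ replaces $\rho$ and $\rho_0$ by $(-1)^k\rho^*$ and $(-1)^k\rho_0^*$, by \eqref{eq_real} and \eqref{eq_frame}. So $(\eps,v)$ becomes $(\bar\eps,v^*)$, which satisfies the same conditions. \cqfd

\subsubsection{The fixed point equation}

Write $Q=Q^{\rm pol}+Q^{\rm sing}$, where $Q^{\rm pol}$ is a polynomial of degree $k$ in $z$, and $Q^{\rm sing}$ is a combination of $z^{-1}$ and $z^{-2}$. For $(\eps,v)\in\overline{\mathbb{B}}$, put
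\[
t=\frac{Q^{\rm pol}(z)}{\rho^2},\qquad a=-\frac{2P}{z\rho},\qquad b=\frac{Q^{\rm sing}(z)}{\rho^2}.
\]
By \eqref{eq_rho0size}, $t$ is close to $\pm e^{-2\mu R-2i\theta}\la^{2k}$. Hence
\begin{equation}\label{eq_tab}
\|t\|_\circ\leq\tfrac18,\qquad\|a\|_\circ\leq CE_1,\qquad\|b\|_\circ\leq CE_2 .
\end{equation}
The derivatives of $t$, $a$, $b$ in $(\eps,v)$ are $O(1)$, $O(E_1)$, $O(E_2)$ respectively. Let $\mathfrak s$ be the square root of $(1+t+a+b)^2-4t$ close to $1-t$, and set
\[
\mathfrak f=\frac{1-t-b}{\mathfrak s}-1,\qquad\mathfrak g=\log\frac{1+t+a+b+\mathfrak s}2 .
\]
These are holomorphic in $(t,a,b)$ for $|t|<\frac14$ and small $a$, $b$, and
\begin{equation}\label{eq_fg}
\mathfrak f=-\frac{(1+t)\,a}{(1-t)^2}+O(|a|^2+|b|),\qquad\mathfrak g=\frac a{1-t}+O(|a|^2+|b|).
\end{equation}
We regard them as Laurent series on $|\la|=\frac12$, and define
\[
\cF(\eps,v)=\Big(\eps-R^{-1}\big[\eta(1+\mathfrak f)\big]_{-1}\,,\ -[\mathfrak g]_<+([\mathfrak g]_<)^*+[H]_>+\tfrac12[H]_0\Big).
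\]

\begin{prop}\label{prop_fixed}
The map $\cF$ is a $\frac12$-contraction of $\overline{\mathbb{B}}$, and its fixed point has norm at most $C\Lambda(E_1+E_2)\leq c/2$. The pair $(\eps,v)$ of any exterior point with model point $(x,\rho_0)$ is this fixed point.
\end{prop}

\prf. One has $R^{-1}[\eta]_{-1}=\eps+O(|\eps|^3)$. The cubic term contributes $O(c^2)$ to the Lipschitz constant of $\cF$, and $H$ contributes at most $\frac14$. By \eqref{eq_tab} and \eqref{eq_fg}, $\mathfrak f$ and $\mathfrak g$ contribute $O(\Lambda(E_1+E_2))$, which also bounds $\cF(0,0)$. Since $\Lambda e^{-\mu R}\leq1$, this quantity is $O(\delta^n)$ whatever $\mu$ is. The first assertion follows.

Now take an exterior point. The function $W_2^2-Q^{\rm pol}(z)$ is entire. By \eqref{eq_W12} it equals $(\rho\mathfrak s/2)^2$ on $|\la|=\frac12$, where its winding number is $0$. It therefore has a holomorphic square root $S$ without zeros on $|\la|\leq\frac12$, equal to $\rho\mathfrak s/2$ on the circle. On that circle,
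\[
W_1/S=\eta(1+\mathfrak f),\qquad W_2+S=\rho_0e^{v+\mathfrak g}.
\]
The second function has winding number $0$ as well. Thus $\eta(1+\mathfrak f)$ and $v+\mathfrak g$ extend holomorphically to the disc. In particular $[\eta(1+\mathfrak f)]_{-1}=0$ and $[v]_<=-[\mathfrak g]_<$.

Finally, \eqref{eq_real} for $\rho$ and for $\rho_0$ gives $v+v^*=H$. With $\im[v]_0=0$, this determines $[v]_0$ and $[v]_>$, and yields $\cF(\eps,v)=(\eps,v)$. \cqfd

\subsection{Explicit determination of $\varpi$}

\subsubsection{The linearised problem}

In an adapted frame, expand $P/(2R^2\rho_0)=\gamma_0+\gamma_1\la+\cdots$, and put
\begin{equation}\label{eq_lin}
\begin{aligned}
\dot\eps&=-2\gamma_0,\qquad\dot u=R(\dot\eps\la^{-1}+\bar{\dot\eps}\la^3),\qquad\dot H=\partial_\eta F(2R\la)\,\dot u,\\
\dot v&=\gamma_0\la^{-2}+\gamma_1\la^{-1}+\bar\gamma_1\la-\bar\gamma_0\la^2+[\dot H]_>+\tfrac12[\dot H]_0 .
\end{aligned}
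\end{equation}
These formulas are equivariant under rotations about $x$.

To differentiate in $x$ we must use one fixed frame for all nearby points. If we write $\eta=x(\la)+u$ and $\rho=\rho_0e^v$, the law \eqref{eq_frame} becomes linear:
\begin{equation}\label{eq_uv}
\tilde u=Ju,\qquad\tilde v=v+\kappa u .
\end{equation}
We carry $(\dot u,\dot v)$ to the fixed frame by this rule, and define
\begin{equation}\label{eq_varpi}
\varpi(\la)=i\big(d\dot v\wedge dx(\la)+d\log\rho_0\wedge d\dot u\big).
\end{equation}

\begin{lem}
Formula \eqref{eq_varpi} defines a triple of closed real 2-forms on $\hat Y_m$.
\end{lem}

\prf. A change of the fixed frame multiplies $\varpi(\la)$ by $J$. We may thus take it adapted to the point under study.

Let $a_0=-2P/(x(\la)^2\rho_0)$. In an adapted frame, $\dot u-x(\la)a_0$ and $\dot v+a_0$ are holomorphic on the unit disc, by \eqref{eq_lin}. The same holds in nearby frames, because $\tilde a_0=e^{-\kappa x(\la)}a_0$ and $x(\la)^2a_0$ has no pole. Since $da_0\wedge dx(\la)=d\log\rho_0\wedge d(x(\la)a_0)$, we may substitute these two functions for $\dot u$ and $\dot v$ in \eqref{eq_varpi}. So $\varpi(\la)$ is holomorphic near the closed unit disc.

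Moreover $\dot u^*=-\dot u/\la^2$, $\dot v+\dot v^*=\partial_\eta F\,\dot u$ and $d\log(\rho_0\rho_0^*)=\partial_\eta F\,dx(\la)$. These give $\varpi^*=-\varpi/\la^2$, and the lemma follows. \cqfd

\subsubsection{The estimates}

Carry the fixed point of Proposition \ref{prop_fixed} to a fixed frame in the same way, and put
\[
\omega^\natural(\la)=i\,d\log\rho\wedge d\eta .
\]
By \eqref{eq_darboux} and Proposition \ref{prop_fixed}, $\omega(\la)=\Psi^*\omega^\natural(\la)$ at the exterior points of $M_\ell$.

\begin{prop}\label{prop_est}
Let $x_\bullet$ satisfy $|x_\bullet|>C_*|p|$. In a frame adapted to $x_\bullet$ and for $|\la|=1$, the forms $\omega^\natural(\la)-\omega^{\gh}(\la)$ and $\omega^\natural(\la)-\omega^{\gh}(\la)-\varpi(\la)$ satisfy the bounds \eqref{eq_est1} and \eqref{eq_est2} over $x_\bullet$.
\end{prop}

\prf. \textit{Step 1: rescaled coordinates.} Let $V_\bullet=V(x_\bullet)$. As coordinates we use $\arg\rho_0(0)$ and $y=V_\bullet(x-x_\bullet)$, with $|y|$ less than a small constant. In them $V_\bullet g^{\gh}$ is uniformly equivalent to the euclidean metric, with bounded derivatives. We write $f=\cO(A)$ if $f$ and each of its derivatives in these coordinates are bounded by a constant times the value of $A$ at $x_\bullet$. For instance $d\log\rho_0$ and $V_\bullet dx$ are $\cO(1)$.

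A frame adapted to $x$ is given by $\tilde\la=(\la-\la_x)/(1+\bar\la_x\la)$, where $\la_x=\cO(1/\Lambda)$ is the small root of $x(\la)$. For this frame $\kappa=\cO(\mu/\Lambda)$, $\tilde p_j/R=\cO(|p_j|/R)$ and $\mu R=\mu|x_\bullet|+\cO(1)$. Hence $t=\cO(1)$, $a=\cO(E_1)$ and $b=\cO(E_2)$, and likewise for their derivatives in $(\eps,v)$. All derivatives of $\cF$, in the coordinates and in $(\Lambda\eps,v)$, are bounded.

\smallskip
\textit{Step 2: approximate fixed points.} By the implicit function theorem, the fixed point $w$ of $\cF$ is $\cO(1)$. Let $w_1=\cO(1)$ take its values in $\mathbb{B}$. Then
\[
w-w_1=(1-L)^{-1}\big(\cF(w_1)-w_1\big),\qquad L=\int_0^1D\cF\big(w_1+\tau(w-w_1)\big)\,d\tau,
\]
with $\|L\|\leq\frac12$ and $L=\cO(1)$. So $w-w_1$ obeys any $\cO$-bound satisfied by $\cF(w_1)-w_1$. With $w_1=0$ we get $w=\cO(\Lambda(E_1+E_2))$.

Next take $w_1=(\dot\eps,\dot v)=\cO(\Lambda E_1)$, and note that $E_1^2\leq E_2$. Evaluating $\mathfrak g$ and $\eta\mathfrak f/R$ at $0$ instead of $w_1$ costs $\cO(\Lambda E_2)$. At $0$ we have $a=a_0$, which has at most a double pole. We also have $t=t_0+\la^2t_1$, with $t_0$ and $t_1$ holomorphic on the disc and
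\[
t_0=Q^{\rm pol}(0)/\rho_0^2=\cO(e^{-2\mu R}\delta^{2k}).
\]
Replacing $t$ by $t_0$ in the main terms of \eqref{eq_fg} does not change their negative parts. Since $a_0t_0=\cO(E_2)$, we find that at $0$
\[
[\mathfrak f]_<=-[a_0]_<+\cO(E_2),\qquad[\mathfrak g]_<=[a_0]_<+\cO(E_2).
\]
Here $[a_0]_<=-\gamma_0\la^{-2}-\gamma_1\la^{-1}$. Finally $H(\dot\eps)=\dot H+\cO(\Lambda E_1^2)$. Comparing with \eqref{eq_lin}, we get $\cF(w_1)-w_1=\cO(\Lambda^2E_2)$. Hence $w-w_1=\cO(\Lambda^2E_2)$.

\smallskip
\textit{Step 3: the forms.} By \eqref{eq_ansatz}, \eqref{eq_uv} and Cauchy's estimates in $\tilde\la$, we have on $|\la|=1$, in the fixed frame,
\[
V_\bullet u,\ v=\cO\big(\Lambda(E_1+E_2)\big),\qquad V_\bullet(u-\dot u),\ v-\dot v=\cO(\Lambda^2E_2).
\]
Insert this into
\[
\omega^\natural(\la)-\omega^{\gh}(\la)=i\big(dv\wedge dx(\la)+d\log\rho_0\wedge du+dv\wedge du\big).
\]
After multiplication by $V_\bullet$, this form is $\cO(\Lambda(E_1+E_2))$, and it equals $V_\bullet\varpi(\la)+\cO(\Lambda^2E_2)$. Going back from $V_\bullet g^{\gh}$ to $g^{\gh}$ costs a factor $V_\bullet^{1/2}$ per derivative. \cqfd

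\subsection{The chart at infinity}

We have not yet shown that exterior points exist. Let $\mathcal{U}\subset\cM$ be the set of such points. Let $\mathcal{Y}$ be the union over $\ell\geq0$ of the regions $\{\delta<\delta_0\}$ of the models, taken modulo $\iota$.

\begin{prop}\label{prop_chart}
The map $\Psi:\mathcal{U}\to\mathcal{Y}$ is a diffeomorphism, and $M_0\setminus\mathcal{U}$ is compact.
\end{prop}

\prf. \textit{Step 1: $\Psi$ is a finite covering.} On each $M_\ell$ we have $\omega(\la)=\Psi^*\omega^\natural(\la)$ and $\omega(\la)\wedge\overline{\omega(\la)}\neq0$. So $\Psi$ is a local diffeomorphism.

Suppose that $\Psi(q_i)$ converges in $\mathcal{Y}$. By Lemma \ref{lem_proper}, a subsequence of $(q_i)$ converges to some $q\in\cM$. The pairs $(\eps,v)$ of the $q_i$ converge to the fixed point at the limiting model point, which lies in $\mathbb{B}$. Hence $q$ is exterior, and $\Psi$ is proper. As $\mathcal{Y}$ is connected, $\Psi$ has a degree $d\geq0$, which we compute at $\ell=0$.

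\smallskip
\textit{Step 2: the cone.} Take $\ell=0$ and $p=0$ for a moment. In the basis $(1,\pm1)/\sqrt2$ of each $N_j$, set
\[
B_j=\sqrt{2R}\,\diag(1,-\la),\qquad C_j=\sqrt{2R}\,\diag(\la,1).
\]
This is a solution with $\eta=2R\la$ and $\rho=(2R)^k$, so it is exterior. By Lemma \ref{lem_proper}, $Z\neq0$ away from the vertex of the cone. The argument of Step 1 then shows that the exterior points form a closed subset of the connected space $(\C^2\setminus\{0\})/\mathcal{D}_k$. This subset is also open, so it is everything.

\smallskip
\textit{Step 3: the degree.} We return to our $p$. After rescaling, a divergent sequence in $M_0$ subconverges to a non-zero solution with $p=0$. For $\ell=0$, being exterior is scale invariant. By Lemma \ref{lem_Psi} and Step 2, all points of $M_0$ outside a compact set are therefore exterior.

By Proposition \ref{prop_est}, the end of $M_0$ is then a $d$-sheeted and asymptotically isometric covering of the end of $Y_0$. Both ends have the volume growth of $\R^4/\mathcal{D}_k$, so $d=1$. \cqfd

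We now regard $R$ as a function on $\mathcal{U}$. Let $\Sigma_\ell=\{R=C_*|p|\}\subset M_\ell$; it is a compact connected hypersurface. Let $K_\ell$ be the component of $M_\ell\setminus\{R>C_*|p|\}$ containing $\Sigma_\ell$. Since $|Z|$ is comparable to $R^2$ on $\mathcal{U}$, the set $\{R\geq C_*|p|\}$ is closed in $\cM$. So $K_\ell$ is a manifold with boundary $\Sigma_\ell$.

\begin{lem}\label{lem_core}
All the $K_\ell$ are compact, and they form a locally trivial family over $[0,\infty)$.
\end{lem}

\prf. The set of $\ell$ for which $K_\ell$ is compact contains $0$. By Ehresmann's argument it is open, and the family is locally trivial over it. For such $\ell$, the maximum principle for the subharmonic function $|Z|^2$ gives $|Z|\leq C|p|^2$ on $K_\ell$.

If $K_{\ell_0}$ is not compact, then by Lemma \ref{lem_proper} it contains a path from $\Sigma_{\ell_0}$ to a point where $|Z|>C|p|^2$. Such a path persists for $\ell$ near $\ell_0$. So our set is also closed. \cqfd

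\subsection{Conclusion: proof of Theorem \ref{thm_main}}\label{sec_concl}

\noindent\textit{The asymptotics.}
We replace $M_\ell$ by its component $K_\ell\cup\{R>C_*|p|\}$, and $\cM$ by the union of these components. This does not change $M_0$. The map $\Psi$ identifies $M_\ell\setminus K_\ell$ with $Y_m$. A triple is recovered from its values on $|\la|=1$ by Cauchy's formula, so Proposition \ref{prop_est} gives \eqref{eq_est1} and \eqref{eq_est2}. In particular $M_\ell$ is complete. It remains to identify $M_\ell$ with $X$.

\head{Trivialisation of the family.}
By \eqref{eq_darboux} and analyticity, $\Omega(\la)\wedge\Omega(\la)=0$ on $\cM$. Thus $\Omega(0)$ is decomposable, and $\Omega(0)\wedge\overline{\Omega(0)}$ is non-zero on the fibres $M_\ell$. Hence there is a unique real vector field $\Xi$ such that
\[
d\ell(\Xi)=1,\qquad\Xi\,\lrcorner\,\Omega(0)=0,
\]
and it is analytic. By \eqref{eq_darboux} and \eqref{eq_W12}, it annihilates $z(0)$ and $W_2(0)$ on a dense set, hence everywhere.

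We claim that an integral curve of $\Xi$ cannot escape to infinity while $\ell$ stays bounded. Otherwise $R\to\infty$ along a sequence of its points, by Lemma \ref{lem_core}. Since $R^2\eps=O(R^{2-n})$, we have $z(0)=x_+^2+o(1)$. So $x_+$ is bounded, and we may assume that $x_1\to+\infty$. The original frame is then asymptotically adapted. On $|\la|=\frac34$ we get
\[
\rho/\rho_0\to1,\qquad|Q/\rho^2|\leq(3/4)^{2k}+o(1),\qquad P/(z\rho)\to0 .
\]
By \eqref{eq_W12}, $|2W_2/\rho_0-1|\leq\frac12$ on this circle, hence also at $\la=0$. As $\rho_0(0)\to\infty$, this contradicts the constancy of $W_2(0)$.

The flow of $\Xi$ is therefore an analytic diffeomorphism $X\times[0,\infty)\to\cM$. We let $\omega^m$ and $\Phi_m$ be the pull-backs of $\omega|_{M_\ell}$ and $\Psi$, with $\ell=4k^2m$. This proves Points 1 and 2.

\head{Variation of the Kähler forms.}
The flow preserves $\Omega(0)$, so $\omega_2^m+i\omega_3^m$ is constant. On $M_\ell$, put $\beta=\Xi\lrcorner\,\omega_1$. Then
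\[
\Xi\lrcorner\,\Omega(\la)=\la\big(2\beta+\tfrac i2\,d[z]_2\big)+O(\la^2),\qquad\big(\Xi\lrcorner\,\Omega(\la)\big)\wedge\omega(\la)=0 .
\]
Hence $2\beta+\frac i2d[z]_2$ has type $(1,0)$. As $\beta$ and $[z]_2$ are real, $\beta=\frac i4(\partial-\dbar)[z]_2$, and
\[
\partial_\ell\omega_1=d\beta=-\tfrac i2\partial\dbar[z]_2 .
\]
The function $f_m=-\frac12[z]_2$ is harmonic, and $[z]_2=4x_1^2-2|x_+|^2+o(1)$. This proves Point 3. \cqfd

\subsection{The first exponential term: proof of Theorem \ref{thm_sharp}}\label{sec_sharp}

\noindent\textit{Point 1.}
By \eqref{eq_est1}, $(X,\omega^m)$ is ALF of type $D_n$, with cubic curvature decay and fibres of asymptotic length $2\pi/\sqrt\mu$. This is the length $\pi\sqrt{2/m}$ of the Taub-NUT fibres in \cite{auv}, divided by $2k$ on passing to the quotient. The Kähler classes are those of $\omega^X$.

We now use the Torelli theorem \cite[Cor.~1.4]{cc}. It states that an ALF instanton of type $D_n$ is determined, up to tri-holomorphic isometry, by this length and by its three Kähler classes. It also states that the classes which occur are those that do not vanish simultaneously on any class of self-intersection $-2$. This last condition is \eqref{eq_gen}, and Point 1 follows.

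\head{Point 2.}
Constants may now depend on $m$ and $p$. Put $E=R^{-n}e^{-\mu R}$ and $\zeta=\mu\,dx_1+i\vartheta$. With the notation of the proof of Proposition \ref{prop_est}, formulas \eqref{eq_lin} and \eqref{eq_uv} give
\begin{align*}
d\log\rho_0&=\zeta-\la\mu\,dx_-+\cO(1/R),&d\dot\eps&=-\dot\eps\,\zeta+\cO(E/R),\\
\dot u&=R(\dot\eps\la^{-1}+\bar{\dot\eps}\la^3)+\cO(E),&\dot v&=\mu R\,\bar{\dot\eps}\la^2+\cO(E).
\end{align*}
The coefficients of $\la^0$ and $\la^1$ in \eqref{eq_varpi} then give
\[
\varpi_+=-i\mu R\dot\eps\;\zeta\wedge dx_-+\cO(E),\qquad\varpi_1=\cO(E).
\]
Now $\omega^{\gh}_+=i(Vdx_1+i\vartheta)\wedge dx_+$. By \eqref{eq_est2}, up to $\cO(E)$, the triple ${\Phi_m}_*\omega^m$ is thus obtained from $\omega^{\gh}$ by replacing $dx_+$ with $dx_+-\mu R\dot\eps\,dx_-$. The metric is a smooth pointwise function of the triple, so
\begin{equation}\label{eq_h}
h:={\Phi_m}_*g_m-g^{\gh}=-2\mu^2R\,\re(\dot\eps\,dx_-^2)+\cO(E).
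\end{equation}
Since $\dot\eps=-P(0)/(R^2\rho_0(0))$, formula \eqref{eq_rho0size} turns this into \eqref{eq_lead}.

\head{Point 3.}
Suppose that $\xi'$ exists. As $h=O(\cE)$ in $C^3$, we have
\[
\mathcal{L}_{\xi'-\xi}\,g^{\gh}=-\mathcal{L}_\xi h+o(\cE)\qquad\text{in }C^2 .
\]
Let $\chi$ and $h^\sharp$ be the Fourier components of $\xi'-\xi$ and $h$ on which $\mathcal{L}_\xi=-i$. Then $\tau:=\mathcal{L}_\chi g^{\gh}=ih^\sharp+o(\cE)$ in $C^2$.

On such components $\nabla_\xi=-i+O(R^{-2})$, because $\nabla\xi=O(R^{-2})$. Hence $|\chi|\leq C|\nabla\chi|\leq C'|\nabla^2\chi|$ for large $R$. For any vector field, $\nabla^2\chi$ is a linear combination of the terms of $\nabla\tau$ and of $\riem*\chi$. As $\riem=O(R^{-3})$, it follows that $\chi$ and $\nabla\chi$ are $O(\cE)$.

The first variation of the curvature of $g^{\gh}$ in the direction $\tau$ is $\mathcal{L}_\chi\riem=O(R^{-3}\cE)$. Its first variation in the direction $h^\sharp$ is therefore $o(\cE)$.

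However, \eqref{eq_h} gives $h^\sharp=-\mu^2R\dot\eps\,dx_-^2+\cO(E)$. Let $e$ be the horizontal lift of $\partial/\partial x_2$. The variation of $\riem(\xi,e,\xi,e)$ in the direction $h^\sharp$ is, up to sign,
\[
\tfrac12(\nabla_\xi\nabla_\xi h^\sharp)(e,e)+O(E)=\tfrac12\mu^2R\dot\eps+O(E).
\]
Along any ray parallel to none of the $p_j$, this has exactly the order $\cE$. We have reached a contradiction. \cqfd

\end{document}
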